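\documentclass[journal,10pt,twocolumn,twoside]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{EXAMPLE}{Example}[section]
\newenvironment{example}{\begin{EXAMPLE}\rm}{\end{EXAMPLE}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ex}{\mathbb{E}_{\cM_n}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bN}{\mathbf{N}}

\title{Spectral Shape of Doubly-Generalized LDPC Codes: A Short Proof via the Beta Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the formula of Flanagan, Paolini, Chiani and Fossorier for the weight spectral shape of irregular doubly-generalized LDPC (D-GLDPC) code ensembles. Euler's beta integral reduces the average weight enumerator to the constant term of a power of one Laurent polynomial. A sup--min formula for the spectral shape follows, and one convexity inequality turns it into the known $4\times4$ polynomial system. The original statement also asserts that this system has a unique positive solution, which is false in general. The theorem is therefore proved in corrected form: the solution of largest value must be taken, and at no more than one weight the value zero must be admitted as well. Two examples show that both corrections are necessary.
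\end{abstract}

\section{Introduction}

Doubly-generalized LDPC (D-GLDPC) codes \cite{wang} extend the low-density parity-check (LDPC) codes of Gallager \cite{gallager} and the generalized codes of Tanner \cite{tanner} by allowing an arbitrary linear block code at every variable node (VN) and every check node (CN). The exponent of the average weight distribution of an ensemble, called its \emph{weight spectral shape}, is a basic tool in the study of minimum distance.

For irregular LDPC ensembles this exponent was studied in \cite{burshtein} and \cite{di}, among other works. Flanagan, Paolini, Chiani and Fossorier \cite[Theorem III.1]{fpcf} showed that for irregular D-GLDPC ensembles it can be evaluated from four equations in four unknowns, however many node types are present. Their proof applies coefficient asymptotics from \cite{di} to each node type. It then optimizes the division of weight among the CN types, and afterwards among the VN types, by Lagrange multipliers and implicit differentiation.

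More compact derivations are known for related ensembles. Kasai \emph{et al.} \cite{kasai} treat multi-edge type LDPC codes by maximizing over the edge weights. Mori \cite{mori} treats random factor graphs by the method of types and a Lagrangian. Both express the exponent as a maximum over stationary points. All of these derivations select a dominant term in a sum over the number of nonzero edges. A complete proof of this kind must approximate the maximizer by an edge weight that is attainable on both sides of the graph, examine the boundary of the feasible region, and justify the stationarity conditions.

In this paper the sum over the edge weight is carried out \emph{before} any asymptotic estimate is made. The beta integral replaces the reciprocal binomial coefficient in that sum by a power $\tau^v$, after which the whole sum is one coefficient of a power of one Laurent polynomial. Only this coefficient has to be estimated, at a fixed $\tau$. No optimization over node types, Lagrange multiplier or implicit differentiation is needed, and the only boundary consists of the limits $\tau\to0$ and $\tau\to\infty$.

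The individual tools are known. The beta integral is a standard device for sums of reciprocal binomial coefficients \cite{sury}. Lemma~\ref{lem:ct} is a form of the coefficient estimate of Burshtein and Miller \cite{burshtein}, and is proved here in full. Passing from the edge weight to $\tau$ is a finite-length counterpart of Toland's duality \cite{toland}, and the tangent inequality used below is the one behind the concave--convex procedure \cite{yuille}. A related sup--inf formula for the Bethe partition function appears in \cite{straszak}. The contribution is the proof obtained by combining these tools, together with a precise account of when the formula of \cite{fpcf} holds.

Section~\ref{sec:prelim} fixes the notation. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}, using one lemma from the Appendix. Section~\ref{sec:examples} contains two counterexamples to the uncorrected statement, and Section~\ref{sec:conclusion} closes the paper.

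\section{Preliminaries and Notation}\label{sec:prelim}

The ensemble $\cM_n$ is that of \cite{fpcf}. It has $n$ VNs, of which $\delta_t n$ are of type $t\in I_v$, and $m$ CNs, of which $\gamma_t m$ are of type $t\in I_c$. The sets $I_v$ and $I_c$ are finite, and the positive rationals $\delta_t$, $\gamma_t$ and $m/n$ do not depend on $n$. A type-$t$ VN has $q_t$ sockets and an injective linear encoder producing binary words of length $q_t$. A type-$t$ CN has $s_t$ sockets and a binary linear code of length $s_t$. Each side has $E=Ln$ sockets, where
\begin{equation}\label{eq:L}
L=\sum_{t\in I_v}\delta_tq_t=\frac mn\sum_{t\in I_c}\gamma_ts_t ,
\end{equation}
and the two sides are joined by a uniformly random permutation. In terms of the edge-perspective distributions of \cite{fpcf}, $L=1/\!\int\!\lambda$ and $m/n=\int\!\rho\,/\!\int\!\lambda$.

A codeword is a choice of inputs for all the encoders whose outputs present a local codeword to every CN. Its weight is the total weight of the inputs, and $A_w$ is the number of codewords of weight $w$.

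Let $B^{(t)}(x,y)$ be the input-output weight enumerator of VN type $t$, with $x$ marking input weight and $y$ output weight. Let $A^{(t)}(z)$ be the weight enumerator of CN type $t$. For positive arguments, put
\begin{align*}
\cB(x,y)&=\prod_{t\in I_v}B^{(t)}(x,y)^{\delta_t},\\
\cA(z)&=\prod_{t\in I_c}A^{(t)}(z)^{\gamma_tm/n}.
\end{align*}
Whenever $\cM_n$ is defined,
\[
\cB(x,y)^n=\sum_{w,v}b_{w,v}x^wy^v,\qquad \cA(z)^n=\sum_v a_vz^v
\]
are polynomials with nonnegative integer coefficients and constant term $1$. The dependence of $b_{w,v}$ and $a_v$ on $n$ is suppressed. Logarithms are natural, and $h$ is the binary entropy function.

\section{Spectral Shape of Irregular D-GLDPC Ensembles}\label{sec:main}

Fix a rational $\alpha$. The values of $n$ for which $\cM_n$ is defined and $\alpha n\in\mathbb Z$ are the multiples of some $n_0$. As in \cite{fpcf}, the spectral shape is
\begin{equation}\label{eq:G}
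G(\alpha)=\lim_{n\to\infty}\frac1n\log\Ex[A_{\alpha n}],
\end{equation}
where $n$ runs over the multiples of $n_0$ for which the expectation is positive. Let $\amax$ be the supremum of $w/n$ over all $n$ and $w$ with $\Ex[A_w]>0$.

One weight needs separate mention. Suppose that every local code, on both sides of the graph, contains the all-one word. Setting all edges to $1$ then gives a codeword in every member of the ensemble. Denote its weight by $\alpha_1n$; the number $\alpha_1$ does not depend on $n$. If some local code lacks the all-one word, $\alpha_1$ is undefined and the condition $\alpha\ne\alpha_1$ is regarded as true.

Define
\begin{multline}\label{eq:Phi}
\Phi(x,y,z)=\log\cB(x,y)-\alpha\log x\\
+\log\cA(z)-L\log(1+yz).
\end{multline}
In the present notation, the $4\times4$ system of \cite{fpcf} is
\begin{align}
z_0\,\frac{\cA'(z_0)}{\cA(z_0)}&=\beta,\label{eq:s1}\\
x_0\,\frac{\partial_x\cB(x_0,y_0)}{\cB(x_0,y_0)}&=\alpha,\label{eq:s2}\\
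y_0\,\frac{\partial_y\cB(x_0,y_0)}{\cB(x_0,y_0)}&=\beta,\label{eq:s3}\\
\beta\,(1+y_0z_0)&=L\,y_0z_0 .\label{eq:s4}
\end{align}
By the \emph{value} of a positive solution $(x_0,y_0,z_0,\beta)$ we mean
\begin{multline}\label{eq:value}
\sum_{t\in I_v}\delta_t\log B^{(t)}(x_0,y_0)-\alpha\log x_0\\
+\frac mn\sum_{t\in I_c}\gamma_t\log A^{(t)}(z_0)+L\log\Big(1-\frac\beta L\Big).
\end{multline}
This is the expression given for $G(\alpha)$ in \cite{fpcf}. By \eqref{eq:s4} it equals $\Phi(x_0,y_0,z_0)$.

\medskip
\begin{theorem}\label{thm:main}
If $0<\alpha<\amax$, the limit \eqref{eq:G} exists and
\begin{equation}\label{eq:supmin}
G(\alpha)=\sup_{\tau>0}\ \min_{x,y>0}\ \Phi(x,y,\tau/y).
\end{equation}
Moreover:
\begin{enumerate}
\item if $\alpha\ne\alpha_1$, the system \eqref{eq:s1}--\eqref{eq:s4} has a positive solution, and $G(\alpha)$ is the largest of the values \eqref{eq:value} of its positive solutions;
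\item if $\alpha=\alpha_1$, then $G(\alpha)$ is the largest of these values and $0$.
\end{enumerate}
If $\alpha\notin(0,\amax)$, the system has no positive solution.
\end{theorem}
\medskip

Theorem III.1 of \cite{fpcf} states that the positive solution is unique and that its value is $G(\alpha)$. The uniqueness assertion is false in general (Example~\ref{ex:many}). Whenever the solution is unique, Theorem~\ref{thm:main} gives exactly the formula of \cite{fpcf}, unless $\alpha=\alpha_1$ and the value is negative. In that case the formula itself is false, and this case does occur (Example~\ref{ex:ones}). Hence Theorem~\ref{thm:main} contains every true instance of the original statement. When all VNs are repetition codes, $\alpha_1$ is undefined or equals $\amax=1$, so the second case never arises.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assume $0<\alpha<\amax$ until the last paragraph of this section.

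\subsection{Reduction to One Constant Term}

There are $b_{w,v}$ inputs of weight $w$ that place $v$ ones on the VN sockets. The permutation sends these ones to a uniformly random $v$-subset of the CN sockets, and $a_v$ such subsets satisfy all CNs. Thus
\begin{equation}\label{eq:moment}
\Ex[A_w]=\sum_{v}b_{w,v}\,a_v\binom Ev^{-1}.
\end{equation}
For every $\tau>0$, the binomial theorem and the beta integral give
\[
\frac{\tau^v}{(1+\tau)^E}\le\binom Ev^{-1}\!=(E+1)\!\int_0^\infty\!\!\frac{\sigma^v}{(1+\sigma)^E}\,\frac{\mathrm d\sigma}{(1+\sigma)^2}.
\]
Put $c_n(\tau)=(1+\tau)^{-E}\sum_vb_{\alpha n,v}\,a_v\tau^v$. Since the measure $\mathrm d\sigma/(1+\sigma)^2$ has total mass $1$, we obtain
\begin{equation}\label{eq:sandwich}
c_n(\tau)\le\Ex[A_{\alpha n}]\le(E+1)\sup_{\sigma>0}c_n(\sigma).
\end{equation}
Note that $c_n(\tau)$ is positive exactly when $\Ex[A_{\alpha n}]$ is. The key point is that $c_n(\tau)$ is the constant term, in $x$ and $y$, of
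\[
\frac{\cB(x,y)^n\cA(\tau/y)^n}{x^{\alpha n}(1+\tau)^E}=P_\tau(x,y)^{n/n_0},
\]
where $P_\tau(x,y)=e^{n_0\Phi(x,y,\tau/y)}$ is a Laurent polynomial with nonnegative coefficients.

This polynomial attains its minimum over $x,y>0$. Indeed, as $\alpha<\amax$, \eqref{eq:moment} provides some $n$, some $w>\alpha n$ and some $v>0$ with $b_{w,v},a_v\ge1$. For this $n$,
\[
(1+\tau)^Ee^{n\Phi(x,y,\tau/y)}\ge x^{-\alpha n}(1+x^wy^v)(1+\tau^vy^{-v}).
\]
On a sublevel set of $P_\tau$, all four terms of the expanded right side are bounded. The terms $x^{-\alpha n}$ and $\tau^vx^{w-\alpha n}$ confine $x$ to a compact subset of $(0,\infty)$, and the other two then do the same for $y$. We may therefore define
\[
\psi(\tau)=\min_{x,y>0}\Phi(x,y,\tau/y).
\]

By Lemma~\ref{lem:ct}, $c_n(\tau)\le e^{n\psi(\tau)}$ for all $n$ and $\tau$. By the same lemma, infinitely many $n$ qualify in \eqref{eq:G}, and along them $\frac1n\log c_n(\tau)\to\psi(\tau)$ for each fixed $\tau$. So \eqref{eq:sandwich} shows that the upper limit in \eqref{eq:G} is at most $\sup\psi$, and that the lower limit is at least every $\psi(\tau)$. This proves \eqref{eq:supmin}.

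\subsection{Recovery of the Polynomial System}

Let the positive numbers $x_0,y_0,z_0,\beta$ satisfy \eqref{eq:s1}--\eqref{eq:s3}, and put $\tau_0=y_0z_0$. The functions $\log\cB$ and $\log\cA$ are convex in the logarithms of their arguments, because the logarithm of a sum of exponentials is convex. Equations \eqref{eq:s1}--\eqref{eq:s3} give their slopes, so
\begin{align*}
\log\frac{\cB(x,y)}{\cB(x_0,y_0)}&\ge\alpha\log\frac x{x_0}+\beta\log\frac y{y_0},\\
\log\frac{\cA(z)}{\cA(z_0)}&\ge\beta\log\frac z{z_0}.
\end{align*}
Add these inequalities and minimize over $x,y,z$ with $yz=\tau$. Writing $g(\tau)=\beta\log\tau-L\log(1+\tau)$, we get
\begin{equation}\label{eq:tangent}
\psi(\tau)\ge\Phi(x_0,y_0,z_0)+g(\tau)-g(\tau_0)\quad\text{for all }\tau>0 .
\end{equation}
Taking $\tau=\tau_0$ gives $\Phi(x_0,y_0,z_0)=\psi(\tau_0)\le G(\alpha)$. Thus \emph{no solution has value above $G(\alpha)$}.

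Conversely, suppose that $\psi$ attains its supremum at $\tau_0$. Let $(x_0,y_0)$ minimize $\Phi(x,y,\tau_0/y)$, and put $z_0=\tau_0/y_0$. Stationarity in $x$ is \eqref{eq:s2}. Stationarity in $y$ says that the left sides of \eqref{eq:s1} and \eqref{eq:s3} agree; call their common positive value $\beta$. Then \eqref{eq:tangent} gives
\[
g(\tau)-g(\tau_0)\le\psi(\tau)-\psi(\tau_0)\le0\quad\text{for all }\tau>0 .
\]
Hence $g'(\tau_0)=0$, which is \eqref{eq:s4}. Thus \emph{if $\sup\psi$ is attained, some solution has value $G(\alpha)$}.

\subsection{Boundary Behavior}

As an infimum of continuous functions, $\psi$ is upper semicontinuous. For every $x>0$ we have $\psi(\tau)\le\Phi(x,\sqrt\tau,\sqrt\tau)$. The right side tends to $-\alpha\log x$ as $\tau\to0$. As $\tau\to\infty$, only all-one local words survive division by $(1+\tau)^L$, by \eqref{eq:L}. The right side then tends to $(\alpha_1-\alpha)\log x$ if $\alpha_1$ is defined, and to $-\infty$ otherwise.

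If $\alpha\ne\alpha_1$, then, $x$ being arbitrary, $\psi\to-\infty$ at both ends. The supremum is attained, and the first case follows. If $\alpha=\alpha_1$, the upper limit of $\psi$ at each end is at most $0$, so the supremum is attained whenever $G(\alpha)>0$. Also $G(\alpha_1)\ge0$, since $A_{\alpha_1n}\ge1$ for every code. The second case follows.

Finally, let $\alpha$ be any rational for which a positive solution exists. Then $\alpha>0$ by \eqref{eq:s2}, and the two convexity inequalities show that $P_{y_0z_0}$ attains its minimum, at $(x_0,y_0)$. By Lemma~\ref{lem:ct}, some product of its monomials, in which each occurs, is constant. Deleting one factor $x^{-\alpha n_0}$ shows that $x^{\alpha n_0}$ occurs in a positive power of $P_{y_0z_0}$. By \eqref{eq:moment}, $\Ex[A_{\alpha n+\alpha n_0}]>0$ for some $n$, and so $\alpha<\amax$. \hfill$\blacksquare$

\section{Examples}\label{sec:examples}

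The two ensembles below satisfy all the assumptions of \cite{fpcf}: each local code and its dual have minimum distance at least $2$. They are not needed for the proof.

\begin{example}[Several positive solutions]\label{ex:many}
Take the LDPC ensemble in which $99\%$ of the VNs have degree $2$, the rest have degree $72$, and all CNs have degree $3$. Here $A^{(1)}(z)=1+3z^2$, $L=2.7$, $m=0.9n$, and the design rate is $R=0.1$. For $\alpha=1/2$, the point $(x_0,y_0,z_0,\beta)=(1,1,1,1.35)$ solves \eqref{eq:s1}--\eqref{eq:s4}. Its value is $R\log2<0.070$.

On the other hand, the term $v=n$ of \eqref{eq:moment} gives
\[
\Ex[A_{n/2}]\ge\binom{0.99n}{n/2}\binom{0.9n}{n/2}3^{n/2}\binom{2.7n}{n}^{-1}.
\]
Therefore
\begin{align*}
G(\tfrac12)&\ge0.99\,h(\tfrac{50}{99})+0.9\,h(\tfrac59)+\tfrac12\log3-2.7\,h(\tfrac{10}{27})\\
&>0.6861+0.6182+0.5493-1.7798>0.073 .
\end{align*}
By Theorem~\ref{thm:main}, there is a second positive solution, of larger value. The equality $G(1/2)=R\log2$ asserted by \cite[Theorem III.4]{fpcf} also fails for this ensemble. The example was suggested by the known fact that the rate of an irregular ensemble can exceed its design rate; see \cite{measson,coja}.
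\end{example}

\begin{example}[The weight $\alpha_1$]\label{ex:ones}
Let every VN have the generator matrix with rows $111111$ and $110000$, and let every CN be the repetition code of length $2$. (The design rate is negative, which \cite{fpcf} does not exclude.) Then $L=6$, $\alpha_1=1$, $\amax=2$, and
\[
\cB=1+xy^6+xy^2+x^2y^4,\qquad\cA=(1+z^2)^3 .
\]
Take $\alpha=1$. Equation \eqref{eq:s2} gives $x_0=y_0^{-2}$, while \eqref{eq:s1} and \eqref{eq:s4} give $z_0=y_0$. Comparing \eqref{eq:s1} with \eqref{eq:s3} yields
\[
\frac{y_0^2}{1+y_0^2}=\frac{y_0^4+1}{y_0^4+3},\qquad\text{that is,}\quad(y_0^2-1)^2=0 .
\]
So $(1,1,1,3)$ is the only positive solution, and its value is $-\log2$. Yet every code has a codeword of weight $n$, and Theorem~\ref{thm:main} gives $G(1)=0$. The second case of the theorem thus cannot be dropped, even when the solution is unique.
\end{example}

\section{Conclusion}\label{sec:conclusion}

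The spectral shape of irregular D-GLDPC ensembles has been derived from the beta integral, one estimate of a constant term and one tangent inequality. The argument covers existence of the limit and of a solution to the $4\times4$ system, and it identifies the solution to be used when there are several. Up to the single weight $\alpha_1$, that solution is found by maximizing the function $\psi$ of one real variable, each value of which is a convex minimization in $(\log x,\log y)$.

\appendix[A Lemma on Constant Terms]

\begin{lemma}\label{lem:ct}
Let $P(x,y)=\sum_{i=1}^dp_ix^{u_i}y^{v_i}$, with $p_i>0$ and $u_i,v_i\in\mathbb Z$, attain its minimum $\mu$ over $x,y>0$. Let $C_k$ be the constant term of $P^k$. Then:
\begin{enumerate}
\item $C_k\le\mu^k$ for every $k$;
\item some product of the monomials of $P$, each used at least once, is constant, so that $C_k>0$ for infinitely many $k$;
\item $\frac1k\log C_k\to\log\mu$ along the $k$ with $C_k>0$.
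\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The first claim holds because $P^k$ has nonnegative coefficients. Rescaling $x$, $y$ and $P$, we may assume that the minimum is at $(1,1)$ and that $\mu=1$. Then $\sum p_i=1$, and stationarity gives $\sum p_iu_i=\sum p_iv_i=0$. By the multinomial theorem, $C_k$ is the sum of the terms $k!\prod_ip_i^{N_i}/N_i!$ over the nonnegative integer solutions $\bN$ of
\begin{equation}\label{eq:lin}
\sum_iN_i=k,\qquad\sum_iN_iu_i=\sum_iN_iv_i=0 .
\end{equation}
The positive vector $k\bp=(kp_1,\dots,kp_d)$ is a real solution of \eqref{eq:lin}. The coefficients are integers, so for $k=1$ there is a positive rational solution near $\bp$. Clearing denominators proves the second claim.

Now fix a basis of integer vectors for the real solution space of the homogeneous system. If $C_k>0$, take an integer solution $\bN'$ of \eqref{eq:lin}. Expand $k\bp-\bN'$ in the basis, round the coordinates to integers, and add the resulting vector to $\bN'$. This gives an integer solution $\bN=k\bp+O(1)$, with a bound independent of $k$. For large $k$ its entries are positive, and Stirling's formula applied to its term gives
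\[
0\ge\log C_k\ge\sum_iN_i\log\frac{kp_i}{N_i}-O(\log k)\ge-O(\log k),
\]
since each $\log(kp_i/N_i)$ is $O(1/k)$. This proves the third claim.
\end{IEEEproof}

\end{document}
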